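\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\glN}{\mathfrak{gl}_N}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\KhR}{\overline{\mathrm{KhR}}{}^{\infty}}
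\newcommand{\Hb}{\overline{H}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Exponential growth via Hensel's lemma]{Exponential growth of colored HOMFLY-PT homology via Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wedrich's theorem that the reduced $\bigwedge^k$-colored HOMFLY-PT homology of a knot admits a spectral sequence to the $k^{th}$ tensor power of its uncolored homology. Instead of passing through $\glN$ homologies, we move the point at which the homology is reduced and split the complex of a crossing by Hensel's lemma. The resulting spectral sequence also preserves the $a$-grading.

\smallskip
\noindent Keywords: \textbf{Knot homology, HOMFLY-PT, Rickard complex, completion, spectral sequence.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

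The HOMFLY-PT polynomial of a knot $\K$ is the first member of a sequence of invariants, obtained by coloring $\K$ with the exterior powers $\bigwedge^k$ of the vector representation. At $q=1$ the dependence on the color is very simple: the $k^{th}$ reduced polynomial becomes the $k^{th}$ power of the first.

These polynomials are Euler characteristics of triply-graded homology theories, constructed by Khovanov--Rozansky \cite{KR,Kho} for $k=1$ and by Mackaay--Sto\v{s}i\'c--Vaz \cite{MSV} and Webster--Williamson \cite{WW2} in general. On physical grounds, Gukov--Sto\v{s}i\'c \cite{GS} and Gorsky--Gukov--Sto\v{s}i\'c \cite{GGS} predicted that the reduced homologies grow exponentially with $k$. Wedrich \cite{Wed} defined the reduced homology $\KhR(\K^k)$ of the $\bigwedge^k$-colored knot and proved that it has a spectral sequence to $\KhR(\K^1)^{\otimes k}$. The purpose of this paper is to prove this theorem directly from the complex of bimodules associated to a braid.

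\subsection{Exponential growth}
We call the three gradings the \emph{quantum}, \emph{Hochschild} and \emph{homological} grading. The second is also known as the $a$-grading.

\begin{mainthm}\label{thm-main}
Let $\K$ be a knot and let $k=k_1+\dots+k_l$ with all $k_j\geq 1$. There is a spectral sequence of finite-dimensional vector spaces
\[
\KhR(\K^k)\quad\rightsquigarrow\quad \KhR(\K^{k_1})\otimes\dots\otimes\KhR(\K^{k_l})
\]
starting on the first page. Its $r^{th}$ differential preserves the Hochschild degree, raises the homological degree by $1$ and lowers the quantum degree by $2r$. The limit is identified with the tensor product as a vector space graded by Hochschild and homological degree. See Section~\ref{sec-proof}.
\end{mainthm}

The decompositions $k=1+\dots+1$ and $k=(k-1)+1$ give the two exponential growth spectral sequences of \cite[Theorem 4 and Section 3.3]{Wed}. There, the Hochschild and homological gradings are collapsed into one, and it is left open whether the differentials preserve the $a$-grading. Since we keep both gradings, we get a finer inequality. Let $P_k(a,t)$ be the Poincar\'e polynomial of $\KhR(\K^k)$ for the Hochschild and homological gradings.

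\begin{maincor}\label{cor-main}
For every knot, $P_k(a,t)=P_1(a,t)^k+(1+t)Q(a,t)$, where $Q$ has non-negative coefficients. In particular, $\dim\KhR(\K^k)\geq(\dim\KhR(\K^1))^k$. If $\KhR(\K^k)$ is supported in homological degrees of a single parity, then $Q=0$.
\end{maincor}

\subsection{Relation to earlier work}
To our knowledge, the only previous proof for arbitrary knots is the one in \cite{Wed}. It constructs reduced colored $\glN$ homologies from foams and decomposes their deformations, building on Rose--Wedrich \cite{RW}. It then uses matrix factorizations and an annular evaluation algorithm to obtain spectral sequences from HOMFLY-PT to $\glN$ homology, and finally lets $N$ tend to infinity. For positive torus knots, Conners \cite{Con} has proved the equality $P_k=P_1^k$ by a recursive computation of both sides.

We use no $\glN$ homology, and we do not revisit the results of \cite{Wed} about it. Reduced homology is obtained by setting the $k$ variables on one strand equal to zero. We set them equal to a multiset $A$ of complex numbers instead, which gives a spectral sequence for formal reasons. The new homology only depends on a formal neighborhood of $A$. There, Hensel's lemma separates the variables into clusters, and multiplication by a resultant turns the complex of a crossing into a tensor product over the clusters. The only fact from link homology that this argument needs is the second Reidemeister move. One further result, Rasmussen's freeness theorem for \emph{uncolored} Soergel bimodules, is used in the appendix to match our description of reduced homology with the original definition.

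Several of the ideas have precedents. Splitting a link homology along distinct deformation parameters goes back to Lee \cite{Lee} and Gornik \cite{Gor}, and in the colored case to Wu \cite{Wu} and Rose--Wedrich \cite{RW}, where resultants also appear as units. Reduction at a deformation parameter is due to Lewark--Lobb \cite{LL}, and our Theorem~\ref{thm-decomp} is modelled on the decomposition of reduced deformed $\glN$ homology in \cite[Section 2.5]{Wed}. The description of reduced homology as an iterated cone, and the argument for its finite-dimensionality, come from \cite{Ras,Wed}. Decomposing Soergel bimodules by localization is a standard technique, see \cite{Soe}. What we add is the observation that the deformation needs no potential, together with the direct splitting in Section~\ref{sec-split}.

\medskip
\noindent\textbf{Outline of the paper:} Section~\ref{sec-HH} recalls the complex of a colored braid, defines homology reduced at $A$, and constructs the spectral sequence. Section~\ref{sec-decomp} computes its limit. Section~\ref{sec-app} compares the definitions of reduced homology.

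\medskip
\noindent\textbf{Conventions:} We work over $\C$. An \emph{alphabet} is a finite set of variables, each of quantum degree $2$. We write $\Sym(\X|\Y|\cdots)$ for the polynomials that are symmetric in each of the listed alphabets, and $p_n$ for the power sums. The ideal $\la\X=\Y\ra$ is generated by all $f(\X)-f(\Y)$ with $f$ symmetric. The symbol $\simeq$ means homotopy equivalence. All colors are computed from one fixed braid word, without overall grading shifts. Which crossing is called positive plays no role.

\section{Colored HOMFLY-PT homology}\label{sec-HH}

Sections~\ref{sec-rickard} and \ref{sec-module} describe the complex of a colored braid and the action of symmetric polynomials on it. Section~\ref{sec-reduced} introduces reduction at an arbitrary point.

\subsection{Construction}\label{sec-rickard}
Fix the number $m$ of strands. Let $\Lambda_k$ be the ring of symmetric polynomials in $k$ variables. The points of $\Spec\Lambda_k$ are the $k$-element multisets of complex numbers. Set
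\[
R_k:=\Lambda_k^{\otimes m}=\Sym(\X_1|\cdots|\X_m),\qquad S_k:=R_k\otimes R_k .
\]
We regard $R_k$-bimodules as $S_k$-modules, with alphabets $\X_i$ acting on the left and $\X_i'$ on the right.

\begin{defi}\label{def-rickard}
For $0\leq s\leq k$, take alphabets of sizes $|\F|=s$, $|\M|=|\M'|=k-s$ and $|\Y|=|\Y'|=k$, and set
\[
B_s:=\Sym(\F|\M|\M'|\Y|\Y')/\la\M\cup\Y=\M'\cup\Y'\ra .
\]
This is a bimodule on the strands $i,i+1$ via
\[
(\X_i,\X_{i+1})=(\F\cup\M,\Y),\qquad(\X'_i,\X'_{i+1})=(\F\cup\M',\Y').
\]
We tensor it with the identity bimodule on the other strands, without changing notation. The \emph{Rickard complex} of the Artin generator $\sigma_i$ is
\[
C_k(\sigma_i):=\big(B_0\xrightarrow{d}B_1\xrightarrow{d}\cdots\xrightarrow{d}B_k\big),
\]
with $B_s$ in homological degree $s$ and
\begin{equation}\label{eqn-d}
(df)(\F,\M,\M'):=\sum_{z\in\F}\frac{f(\F\setminus z,\ \M\cup z,\ \M'\cup z)}{\prod_{y\in\F\setminus z}(z-y)} .
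\end{equation}
The remaining alphabets are left untouched. The terms are shifted by even quantum degrees so that $d$ has degree zero.
\end{defi}

This is the usual complex of a crossing \cite{MSV,WW2,Wed,HRW}, written out in variables. Indeed, $B_s$ is the bimodule of the ladder web with two rungs $\M,\M'$ of label $k-s$. The usual differential splits one variable off each rung, identifies the two variables, and merges the resulting variable $z$ into the edge $\F$ by a divided difference. Up to a non-zero scalar, this is \eqref{eqn-d}.

The Rickard complex $C_k(\sigma_i^{-1})$ of the opposite crossing has the terms $B_k,\dots,B_0$ in homological degrees $-k,\dots,0$, again with even quantum shifts. We do not need a formula for its differential, only the second Reidemeister move.

\begin{thm}[{\cite[Proposition 2.25]{HRW}}]\label{thm-R2}
There are homotopy equivalences of complexes of bimodules
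\[
C_k(\sigma_i)\otimes_{R_k}C_k(\sigma_i^{-1})\simeq R_k\simeq C_k(\sigma_i^{-1})\otimes_{R_k}C_k(\sigma_i).
\]
\end{thm}

For a braid word $\beta$, let $C_k(\beta)$ be the tensor product over $R_k$ of the complexes of its letters. Its terms are finitely generated over $R_k$ on either side, since this holds for the $B_s$.

\begin{conv}\label{conv-k}
For a tuple $\kk=(k_1,\dots,k_l)$, we define $\Lambda_\kk$, $R_\kk$, $S_\kk$ and $C_\kk(\beta)$ as the tensor products over $\C$ of the corresponding objects for $k_1,\dots,k_l$. In this case $\X_i$ stands for an $l$-tuple of alphabets. When subscripts are omitted, statements apply to every $\kk$, including $\kk=(k)$.
\end{conv}

Thus $C(\beta\gamma)\cong C(\beta)\otimes_RC(\gamma)$, and the homotopy type of $C(\beta)$ only depends on the class of $\beta$ in the free group on the $\sigma_i$.

\subsection{Module structure}\label{sec-module}
The next lemma is well known, see \cite[Proposition 5.7]{RW} and \cite[Lemma 2.30]{HRW}. We deduce it from Theorem~\ref{thm-R2}.

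\begin{lem}\label{lem-slide}
Suppose that a strand of $\beta$ joins position $i$ on the left to position $w(i)$ on the right. Then $f(\X_i)-f(\X'_{w(i)})$ acts null-homotopically on $C(\beta)$ for every $f\in\Lambda$.
\end{lem}
\begin{proof}
As $\Lambda_\kk$ is generated by its tensor factors, we may assume $\kk=(k)$. The functor $C(\beta)\otimes_R-$ is an autoequivalence of the homotopy category of bimodules. So right multiplication identifies $R$ with the ring of homotopy classes of chain endomorphisms of $C(\beta)$. Left multiplication by $g\in R$ is therefore homotopic to right multiplication by a unique $\phi_\beta(g)\in R$. We have $\phi_1=\mathrm{id}$ and $\phi_{\beta\gamma}=\phi_\gamma\phi_\beta$, so it suffices to show that $\phi=\phi_{\sigma_i}$ exchanges $\X_i$ and $\X_{i+1}$.

The element $\rho=\prod_{x\in\M,\,y\in\M'}(x-y)\in B_0$ is a cycle by \eqref{eqn-d}. There are no terms in negative degree, so null-homotopic maps kill $\rho$. Hence $(g\otimes1-1\otimes\phi(g))\rho=0$ in $B_0$. Now evaluate at the points of $\Spec B_0$ whose right alphabets are the left ones with $\X_i$ and $\X_{i+1}$ exchanged. There $\rho\neq0$ whenever $\X_i\cap\X_{i+1}=\emptyset$, which is a dense condition. The claim follows.
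\end{proof}

\subsection{Reduced homology and deformation spectral sequences}\label{sec-reduced}
From now on, $\beta$ is a braid word whose closure is the knot $\K$. We close all strands but the first by applying the functor
\[
N(B):=\Tor^S_*(B,S/J),\qquad J:=\la\X_i=\X_i'\mid 2\leq i\leq m\ra .
\]
It takes values in $S$-modules, and the Tor-degree is the Hochschild degree. We let $\Lambda$ act through $\X_1$.

For a point $A\in\Spec\Lambda$, let $Z_A$ be the Koszul resolution of the residue field of $\Lambda$ at $A$. For $\kk=(k)$ it is
\begin{equation}\label{eqn-koszul}
Z_A=\Big(\Lambda_k\otimes{\textstyle\bigwedge}[\theta_1,\dots,\theta_k],\ \sum_{n=1}^k\big(p_n(\X_1)-p_n(A)\big)\frac{\partial}{\partial\theta_n}\Big),
\end{equation}
where $\theta_n$ has homological degree $-1$, Hochschild degree $0$ and quantum degree $2n$. For general $\kk$ it is the tensor product of such complexes.

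\begin{defi}\label{def-reduced}
The \emph{homology of $\beta$ reduced at $A$} is
\[
\Hb_{\kk,A}:=H\big(N(C_\kk(\beta))\otimes_{\Lambda_\kk}Z_A\big),
\]
where $N$ is applied to each term of $C_\kk(\beta)$.
\end{defi}

This space has a Hochschild and a homological grading. At the origin $A=0$ it also has a quantum grading, and it is the iterated cone description of reduced homology:
\begin{equation}\label{eqn-compare}
\Hb_{k,0}\cong\KhR(\K^k).
\end{equation}
The reader may take \eqref{eqn-compare} as the definition of the right-hand side. We derive it from the original definition in Section~\ref{sec-app}. The K\"unneth formula over $\C$, applied first to $N$ and then to $H$, gives
\begin{equation}\label{eqn-kunneth}
\Hb_{\kk,0}\cong\Hb_{k_1,0}\otimes\dots\otimes\Hb_{k_l,0}.
\end{equation}

\begin{lem}\label{lem-support}
The $S$-module $\Hb_{\kk,A}$ is annihilated by the maximal ideal $\mathfrak n$ of the point at which all $\X_i$ and $\X_i'$ are equal to $A$. In particular, it is finite-dimensional.
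\end{lem}
\begin{proof}
It is annihilated by $J$ because of $N$, by $\la\X_1=A\ra$ because of $Z_A$, and by all $\la\X_i=\X'_{w(i)}\ra$ because of Lemma~\ref{lem-slide}. Travelling once around the knot from $\X_1$ to $\X_1'$ visits every alphabet, so these ideals generate $\mathfrak n$. Finally, the module is finitely generated because $S$ is Noetherian.
\end{proof}

\begin{prop}\label{prop-ss}
For every $A\in\Spec\Lambda_k$ there is a spectral sequence with $E_1=\Hb_{k,0}$ that converges to $\Hb_{k,A}$. Its differentials have the degrees stated in Theorem~\ref{thm-main}.
\end{prop}
\begin{proof}
By \eqref{eqn-koszul}, the complexes for $A$ and for $0$ have the same underlying graded vector space. Their differentials differ by $\sum_np_n(A)\,\partial/\partial\theta_n$, whose terms strictly lower the quantum degree. So the spans of the elements of quantum degree at most $2p$, for $p\in\mathbb Z$, filter the complex for $A$. The associated graded is the complex for $0$. This filtration is exhaustive and bounded below, so its spectral sequence converges. The total differential has Hochschild degree $0$ and homological degree $1$, which gives the remaining claims.
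\end{proof}

\section{Decomposing deformations}\label{sec-decomp}

In this section we compute $\Hb_{k,A}$. Section~\ref{sec-complete} shows that we may complete at $A$ one crossing at a time. Section~\ref{sec-split} splits a completed crossing. The quantum grading is ignored throughout.

\subsection{Completion}\label{sec-complete}
Fix $\kk$ and $A\in\Spec\Lambda$. Let $\wh\Lambda$, $\wh R$ and $\wh S$ be the completions at the points where all alphabets are equal to $A$, and put $\wh C(\beta):=C(\beta)\otimes_S\wh S$. Completion is flat, and it does not change a module annihilated by $\mathfrak n$. So Lemma~\ref{lem-support} gives
\begin{equation}\label{eqn-local}
\Hb_{\kk,A}\cong H\Big(\Tor_*^{\wh S}\big(\wh C(\beta),\wh S/J\wh S\big)\otimes_{\wh\Lambda}\wh Z\Big).
\end{equation}
Here $\wh Z$ is the minimal free resolution of the residue field of $\wh\Lambda$, which is unique up to isomorphism. The right-hand side depends only on the ring $\wh\Lambda$ and the homotopy type of $\wh C(\beta)$.

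Let $\mathcal B$ be the category of $\wh S$-modules that are finitely generated over $\wh R$ on either side. On such a module, the adic topologies defined by $\wh S$ and by the two copies of $\wh R$ coincide. Consequently, $\mathcal B$ is monoidal under $\otimes_{\wh R}$, and $R$-bimodule maps between its objects are continuous, hence $\wh S$-linear.

\begin{lem}\label{lem-mult}
The assignment $\beta\mapsto\wh C(\beta)$ is a homomorphism from the free group on the $\sigma_i$ to the monoid of homotopy types of bounded complexes over $\mathcal B$.
\end{lem}
\begin{proof}
The ring $S$ acts on $C(\beta)$ through a quotient that is finite over the right copy of $R$. A finite algebra over a complete local ring is a product of complete local rings. Therefore $C(\beta)\otimes_R\wh R$ is the direct sum of the completions of $C(\beta)$ at finitely many points $(A_1,\dots,A_m;A,\dots,A)$ of $\Spec S$. The summand with all $A_i=A$ is $\wh C(\beta)$. Its terms are thus finitely generated over $\wh R$ on the right, and by symmetry on the left.

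If some $A_i\neq A$, choose $f\in\Lambda$ with $f(A_i)\neq f(A)$. On the corresponding summand, $f(\X_i)-f(\X'_{w(i)})$ is invertible, and it is null-homotopic by Lemma~\ref{lem-slide}. So this summand is contractible, and $C(\beta)\otimes_R\wh R\simeq\wh C(\beta)$ as complexes of $(R,\wh R)$-bimodules. Using this three times, we get
\[
\wh C(\beta\gamma)\simeq C(\beta)\otimes_RC(\gamma)\otimes_R\wh R\simeq C(\beta)\otimes_R\wh C(\gamma)\simeq\wh C(\beta)\otimes_{\wh R}\wh C(\gamma).
\]
The maps and homotopies between the two ends are $R$-bimodule maps, so they lie in $\mathcal B$.
\end{proof}

\subsection{Splitting a crossing}\label{sec-split}
Choose distinct numbers $\lambda_1,\dots,\lambda_l\in\C$. We use Hensel's lemma in the following form.

\begin{lem}\label{lem-hensel}
Let $\X^{(1)},\dots,\X^{(l)}$ be alphabets of sizes $n_1,\dots,n_l\geq0$. The substitution $\X=\bigcup_j(\lambda_j+\X^{(j)})$ identifies the completion of $\Sym(\X)$ at the multiset $\{\lambda_1^{n_1},\dots,\lambda_l^{n_l}\}$ with the completion of $\Sym(\X^{(1)}|\cdots|\X^{(l)})$ at the origin.
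\end{lem}
\begin{proof}
A local homomorphism from the first ring to a complete local $\C$-algebra with residue field $\C$ is the same as a monic polynomial lifting $\prod_j(t-\lambda_j)^{n_j}$. One from the second ring is the same as a tuple of monic lifts of the factors $(t-\lambda_j)^{n_j}$. By Hensel's lemma, multiplication is a bijection from the tuples to the polynomials.
\end{proof}

We call $\lambda_j+\X^{(j)}$ the $j^{th}$ \emph{cluster} of $\X$. The clusters of a union of alphabets are the unions of their clusters. Moreover, after completion, an ideal $\la\X=\Y\ra$ is generated by the ideals $\la\X^{(j)}=\Y^{(j)}\ra$. Indeed, both are generated by the differences $f(\X)-f(\Y)$ with $f$ in the completed ring.

Now let $\kk=(k_1,\dots,k_l)$, let $k=\sum_jk_j$ and put
\[
A:=\{\lambda_1^{k_1},\dots,\lambda_l^{k_l}\}\in\Spec\Lambda_k .
\]
We complete objects with subscript $k$ at $A$, and objects with subscript $\kk$ at the origin. Lemma~\ref{lem-hensel} identifies $\wh\Lambda_k$ with $\wh\Lambda_\kk$. It thereby identifies the two versions of $\wh R$, $\wh S$, $J\wh S$ and $\mathcal B$.

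\begin{prop}\label{prop-split}
There is an isomorphism of complexes $\wh C_k(\sigma_i)\cong\wh C_\kk(\sigma_i)$ over $\mathcal B$.
\end{prop}
\begin{proof}
We first compare the terms. The ring $B_s$ is finite over $S_k$. So $\wh B_s$ is the product of the completions of $B_s$ at the points where all left and right alphabets are equal to $A$. At such a point,
\[
\F=\{\lambda_1^{s_1},\dots,\lambda_l^{s_l}\},\qquad\M=\M'=A\setminus\F,\qquad\Y=\Y'=A,
\]
and there is one point for each $\sss=(s_1,\dots,s_l)$ with $0\leq s_j\leq k_j$ and $\sum_js_j=s$. Split all alphabets into clusters at this point. The relation $\M\cup\Y=\M'\cup\Y'$, the relations on the other strands, and the two actions in Definition~\ref{def-rickard} then hold cluster by cluster. Hence the factor indexed by $\sss$ is the completion at the origin of $B_{s_1}\otimes\dots\otimes B_{s_l}$, where the $j^{th}$ factor is taken for the color $k_j$. These are precisely the summands of $\wh C_\kk(\sigma_i)$ in homological degree $s$.

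It remains to compare the differentials. On the factor indexed by $\sss$, write $\F_1,\dots,\F_l$ for the clusters of $\F$ and set
\[
u(\F):=\prod_{b<c}\ \prod_{x\in\F_b,\ y\in\F_c}(x-y).
\]
This is a unit, because the $\lambda_j$ are distinct. For $z\in\F_j$ we have
\[
u(\F)=(-1)^{s_1+\dots+s_{j-1}}\;u(\F\setminus z)\prod_{y\in\F\setminus\F_j}(z-y).
\]
Formula \eqref{eqn-d} remains valid after completion, by continuity. Multiplying it by $u(\F)$ cancels all factors of the denominators that involve two different clusters:
\[
(u\cdot df)(\F,\M,\M')=\sum_{j=1}^l(-1)^{s_1+\dots+s_{j-1}}\sum_{z\in\F_j}\frac{(uf)(\F\setminus z,\ \M\cup z,\ \M'\cup z)}{\prod_{y\in\F_j\setminus z}(z-y)} .
\]
The differences $z-y$ are unaffected by translation by $\lambda_j$, so the inner sum is the differential \eqref{eqn-d} for the color $k_j$. The signs are those of a tensor product of complexes. Thus the right-hand side is the differential of $\wh C_\kk(\sigma_i)$ applied to $uf$, and multiplication by $u$ is the required isomorphism.
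\end{proof}

\begin{exa}
Let $\kk=(1,1)$. Then $\wh B_1$ has two factors, according to whether the single variable of $\F$ is near $\lambda_1$ or near $\lambda_2$. So $B_0\to B_1\to B_2$ becomes a square. The two arrows into $\wh B_2$ carry the coefficients $\pm1/(z_1-z_2)$, where $\F=\{z_1,z_2\}$. Multiplication by $u=z_1-z_2$ removes the denominator and leaves the tensor product of two uncolored crossings.
\end{exa}

\subsection{Proof of exponential growth}\label{sec-proof}

\begin{thm}\label{thm-decomp}
For $A=\{\lambda_1^{k_1},\dots,\lambda_l^{k_l}\}$ with distinct $\lambda_j$, there is an isomorphism
\[
\Hb_{k,A}\cong\Hb_{k_1,0}\otimes\dots\otimes\Hb_{k_l,0}
\]
that preserves the Hochschild and homological gradings.
\end{thm}
\begin{proof}
By Lemma~\ref{lem-mult}, $\wh C_k$ and $\wh C_\kk$ are homomorphisms from a free group to the same monoid. By Proposition~\ref{prop-split} they agree on the generators $\sigma_i$, hence also on their inverses and on all words. So $\wh C_k(\beta)\simeq\wh C_\kk(\beta)$. Now \eqref{eqn-local} gives $\Hb_{k,A}\cong\Hb_{\kk,0}$, and \eqref{eqn-kunneth} completes the proof.
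\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} and Corollary~\ref{cor-main}]
Take the spectral sequence of Proposition~\ref{prop-ss} for $A=\{\lambda_1^{k_1},\dots,\lambda_l^{k_l}\}$. Its pages are finite-dimensional by Lemma~\ref{lem-support}. Its first page and its limit are identified by \eqref{eqn-compare} and Theorem~\ref{thm-decomp}. This proves the theorem.

For the corollary, take $\kk=(1,\dots,1)$. Each differential cancels pairs of generators in equal Hochschild degree and adjacent homological degrees. This subtracts a non-negative multiple of $1+t$ from the Poincar\'e polynomial. Under the parity assumption there are no such pairs.
\end{proof}

\section{Appendix on reduced homology}\label{sec-app}

This appendix derives \eqref{eqn-compare} from the definition in \cite[Section 3.3]{Wed}. The color $k$ is fixed and omitted from the notation. Put
\[
g_n:=\sum_{i=1}^m\big(p_n(\X_i)-p_n(\X_i')\big),\qquad T:=S/\la g_1,\dots,g_k\ra .
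\]
The $g_n$ act by zero on each $B_s$, and so on each term $B$ of $C(\beta)$.

The original definition resolves every such $B$ by a Koszul complex of free $T$-modules and lifts the differential of $C(\beta)$ to these resolutions. It then imposes $\X_1=0$ and $\X_i=\X_i'$ for $i\geq2$, which forces $\X_1=\X_1'$. Finally it takes homology, first along the resolutions and then for the lifted differential. The relations imposed are generated by
\begin{equation}\label{eqn-sequence}
p_n(\X_i)-p_n(\X_i')\quad(2\leq i\leq m),\qquad p_n(\X_1),\qquad\text{for }1\leq n\leq k .
\end{equation}
These elements are part of a set of polynomial generators of $T$, so they form a regular sequence. The first homology is therefore the Koszul homology $\overline N(B)$ of $B$ with respect to \eqref{eqn-sequence}. In other words,
\[
\KhR(\K^k)=H\big(\overline N(C(\beta))\big).
\]
This differs from Definition~\ref{def-reduced} only in the stage at which $\X_1$ is set to zero. To compare the two, we use a fact about ordinary Soergel bimodules. Here $HH_*(P;D):=\Tor_*^{P\otimes P}(P,D)$ denotes Hochschild homology.

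\begin{thm}[{Rasmussen \cite[Proposition 4.6]{Ras}; see also \cite[Theorem 1.6]{WW1}}]\label{thm-free}
Let $P$ be a polynomial ring over $\C$, with the symmetric group permuting its variables, and let $D$ be a Soergel bimodule over $P$. Then $HH_*(P;D)$ is a free $P$-module.
\end{thm}

\begin{lem}\label{lem-proj}
For every term $B$ of $C(\beta)$, the $\Lambda$-module $N(B)$ is projective.
\end{lem}
\begin{proof}
Let $P\supset R$ be the polynomial ring in all $km$ variables. For a Young subgroup $G$, the bimodule $P\otimes_{P^G}P$ is the Soergel bimodule of the longest element of $G$, see \cite{Wil}. Each $B_s$ has the form $P^{G'}\otimes_{P^G}P^{G'}$ for Young subgroups $G'\subset G$ with $R\subset P^{G'}$. So it is a direct summand of $P\otimes_{P^G}P$ as an $R$-bimodule. Since $R$ is itself the invariant ring of a Young subgroup, it follows that $D:=P\otimes_RB\otimes_RP$ is a Soergel bimodule.

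As $P$ is free over $R$, flat base change gives
\[
HH_*(P;D)\cong\Tor^S_*(P,B)\cong P\otimes_RHH_*(R;B).
\]
By Theorem~\ref{thm-free} this is free over $P$, hence over $\Lambda$. So its direct summand $HH_*(R;B)$ is projective over $\Lambda$.

Finally, the kernel of $S\to R$ is generated by the regular sequence consisting of the generators of $J$ in \eqref{eqn-sequence} and $g_1,\dots,g_k$. The $g_n$ act by zero on $B$. Hence $HH_*(R;B)\cong N(B)\otimes\bigwedge\C^k$, which has $N(B)$ as a direct summand.
\end{proof}

\begin{proof}[Proof of \eqref{eqn-compare}]
The Koszul homology of $B$ for the generators of $J$ is $N(B)$. By Lemma~\ref{lem-proj}, the remaining elements $p_1(\X_1),\dots,p_k(\X_1)$ of \eqref{eqn-sequence} form a regular sequence on $N(B)$. Adjoining them one at a time gives $\overline N(B)\cong N(B)\otimes_\Lambda\C$, naturally in $B$. Moreover, $N(C(\beta))$ is a bounded complex of projective $\Lambda$-modules. So the resolution $Z_0\to\C$ induces a quasi-isomorphism
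\[
N(C(\beta))\otimes_\Lambda Z_0\longrightarrow N(C(\beta))\otimes_\Lambda\C\cong\overline N(C(\beta)),
\]
and it preserves all three gradings.
\end{proof}

\end{document}
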